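\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{note*}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{Tr}

\title{Strongly cospectral vertices in vertex-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Árnadóttir and Godsil used character theory to show that a normal Cayley graph on $n$ vertices with an eigenvalue of multiplicity $m$ has at most $n/m$ pairwise strongly cospectral vertices. We prove this in a few lines, for all vertex-transitive graphs, by counting the columns of a spectral idempotent. We also give short proofs of their explicit bound for cubelike graphs and of the existence of Cayley graphs with four pairwise strongly cospectral vertices.
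\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How well do the eigenspaces of a graph tell its vertices apart? Each vertex $u$ has a standard basis vector $e_u$, which we can project onto the eigenspaces of the adjacency matrix. If the projections of $e_u$ and $e_v$ agree up to sign in every eigenspace, then $u$ and $v$ are called \textsl{strongly cospectral}.

Interest in this relation comes largely from quantum walks, where two vertices admitting perfect state transfer must be strongly cospectral \cite{godsil2012}. Its basic theory was developed by Godsil and Smith \cite{GS}. A recurring problem is to decide how many vertices can be pairwise strongly cospectral. Coutinho, Juliano and Spier showed that in a tree there are at most two \cite{CJS}, while Sin found Cayley graphs with arbitrarily many \cite{sin}.

For normal Cayley graphs, the main theorem of Árnadóttir and Godsil \cite[Theorem 6.1]{AG} bounds this number by $n/m$, where $n$ is the number of vertices and $m$ is the multiplicity of any eigenvalue (see also \cite{thesis}). Theirs is the only earlier proof that we know of. It first shows that the vertices strongly cospectral to the identity form a central subgroup. It then uses the character formula for the multiplicities, together with a criterion of Sin and Sorci \cite{SS}, to attach a character of this subgroup to each eigenvalue. The bound is obtained by inducing that character to the whole group and applying Frobenius reciprocity. Normality is used throughout, and the authors ask for a bound that holds without it.

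In this paper we replace all of these steps by one observation. The multiplicity $m$ is the rank of the projection onto the eigenspace, and strongly cospectral vertices index columns of this projection that are equal up to sign. This proves the bound for every vertex-transitive graph (Theorem \ref{thm:main}), and hence for every Cayley graph, normal or not (Corollary \ref{cor:cayley}). The closest earlier argument is the first step in the proof of \cite[Lemma 10.1]{GS}, where Godsil and Smith note that if all vertices of a graph are strongly cospectral, then all its eigenvalues are simple.

The proof of the main theorem is complete in Section \ref{sec:mult}. In the later sections we shorten the proofs of two further results of \cite{AG}. We show that a cubelike graph of dimension $d\geq3$ has at most
\[2^{\lceil d/2\rceil-1}\]
pairwise strongly cospectral vertices (Corollary \ref{cor:cube}), and that sets of size four occur in connected Cayley graphs of every order divisible by $32$ (Theorem \ref{thm:four}).

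\section{Preliminaries}

All graphs are finite and simple. Let $X$ be a graph with adjacency matrix $A$. The \textsl{spectral idempotent} of an eigenvalue $\theta$ of $A$ is the matrix $E$ of orthogonal projection onto the $\theta$-eigenspace. It is real and symmetric, it is a polynomial in $A$, and its rank is the multiplicity of $\theta$.

Vertices $u$ and $v$ are \textsl{strongly cospectral} if
\[Ee_u=\pm Ee_v\]
for every spectral idempotent $E$, where the sign may depend on $E$. This is an equivalence relation on $V(X)$, and we refer to its equivalence classes simply as \textsl{classes}. A \textsl{strongly cospectral set} is any subset of a class.

Suppose $G$ is a finite group and $\C$ is a set of non-identity elements with $\C^{-1}=\C$. Joining each $g\in G$ to $cg$, for all $c\in\C$, gives the \textsl{Cayley graph} $X(G,\C)$. Right multiplications are automorphisms of this graph, so it is vertex transitive. It is \textsl{normal} if $\C$ is invariant under conjugation, and \textsl{cubelike} of dimension $d$ if $G=\Z_2^d$.

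\section{Multiplicity bound in vertex-transitive graphs}\label{sec:mult}

The definitions are all that we need for the main theorem.

\begin{thm}\label{thm:main}
Let $X$ be a vertex-transitive graph on $n$ vertices with an eigenvalue of multiplicity $m$. Then all classes of $X$ have the same size $s$, and
\[s\leq\frac nm.\]
\end{thm}

\begin{proof}
The permutation matrix $P$ of an automorphism commutes with $A$, and hence with each spectral idempotent $E$. So $Ee_u=\pm Ee_v$ if and only if $EPe_u=\pm EPe_v$, which means that automorphisms permute the classes. By transitivity, the classes have a common size $s$, and there are $n/s$ of them.

Now let $E$ be the spectral idempotent of the given eigenvalue. Columns of $E$ indexed by vertices in the same class are equal up to sign, so one column from each class suffices to span the column space. Therefore $m=\rk(E)\leq n/s$.
\end{proof}

The first paragraph of this proof is the observation made in \cite[Lemma 3.1]{AG}, and the second takes the place of the character theory. Since Cayley graphs are vertex transitive, we obtain \cite[Theorem 6.1]{AG} with the assumption of normality removed.

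\begin{cor}\label{cor:cayley}
Let $X=X(G,\C)$ be a Cayley graph and let $H$ be the set of vertices strongly cospectral to the identity. If $X$ has an eigenvalue of multiplicity $m$, then $|H|\leq|G|/m$.\qed
\end{cor}

The set $H$ is called the \textsl{maximal strongly cospectral subgroup} in \cite{AG}. It is indeed a subgroup, because for $h\in H$ the class $Hh$ contains $h$ and so equals $H$, but this plays no part in the proof.

\begin{note*}
The bound survives even when there are no automorphisms. A graph is \textsl{walk regular} if each spectral idempotent has constant diagonal. For an idempotent $E$ of rank $m$, this constant is $\tr(E)/n=m/n$. If $S$ is a strongly cospectral set and $u\in S$, then $E_{u,v}=\pm E_{u,u}$ for all $v\in S$. Since $E=EE^T$, we get
\[\frac mn=E_{u,u}=\sum_{v\in V(X)}(E_{u,v})^2\geq|S|\left(\frac mn\right)^2.\]
Thus $|S|\leq n/m$ in every walk-regular graph.
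\end{note*}

\section{Cubelike graphs}\label{sec:cubelike}

To get an explicit bound from Theorem \ref{thm:main}, we need an eigenvalue of large multiplicity. We follow the strategy of \cite{AG}: distinct eigenvalues of a cubelike graph are at least two apart, while the trace of $A^2$ keeps them from spreading far. Two lemmas will let us carry this out without the case analysis on connectivity and on the parities of degree and dimension that is used there.

From now on groups are abelian and written additively. If $\chi$ is a character of such a group $G$, that is, a homomorphism to $\mathbb{C}^*$, we put $\chi(\C):=\sum_{c\in\C}\chi(c)$. The characters form a basis of $\mathbb{C}^G$, and
\[\sum_{c\in\C}\chi(c+g)=\chi(\C)\chi(g).\]
Hence they are a basis of eigenvectors for $X(G,\C)$, with eigenvalues $\chi(\C)$.

\begin{lem}\label{lem:parity}
If $G=\Z_2^{d_1}\times\Z_4^{d_2}$, then every eigenvalue of $X(G,\C)$ is an integer congruent to $|\C|$ modulo two.
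\end{lem}

\begin{proof}
Partition $\C$ into involutions and pairs $\{c,-c\}$ with $c\neq-c$. The values of a character $\chi$ are fourth roots of unity. Each involution contributes $\pm1$ to $\chi(\C)$, and each pair contributes $0$ or $\pm2$.
\end{proof}

The second lemma is a known inequality between the variance of a lattice distribution and its largest point mass. It appears in Bobkov, Marsiglietti and Melbourne \cite[Corollary 3.2]{BMM}, as does the device of spreading each point over an interval. We include a proof.

\begin{lem}\label{lem:spread}
Let $x_1,\dots,x_N$ be real numbers whose differences are even integers, and suppose that no value occurs more than $m$ times. Then
\[\frac{N^2}{m^2}\leq1+\frac3N\sum_{i=1}^Nx_i^2.\]
\end{lem}

\begin{proof}
Put $t:=N/m$. Each real number $y$ lies in at most $m$ of the intervals $(x_i-1,x_i+1)$, and $t^2-y^2$ is positive precisely when $|y|<t$. Therefore
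\[2\sum_{i=1}^N\Bigl(t^2-x_i^2-\frac13\Bigr)
=\sum_{i=1}^N\int_{x_i-1}^{x_i+1}(t^2-y^2)\,dy
\leq m\int_{-t}^{t}(t^2-y^2)\,dy=\frac{4Nt^2}3.\]
Multiplying by $3/(2N)$ and rearranging gives the result.
\end{proof}

\section{An explicit bound in cubelike graphs}

We treat the groups $\Z_2^{d_1}\times\Z_4^{d_2}$ all at once, cubelike graphs being the case $d_2=0$. The last assertion of the next theorem is \cite[Theorems 8.2 and 9.1]{AG}.

\begin{thm}\label{thm:cubemult}
Let $X$ be a Cayley graph of $\Z_2^{d_1}\times\Z_4^{d_2}$ on $n=2^d$ vertices, where $d=d_1+2d_2\geq3$, and let $m$ be the largest multiplicity of an eigenvalue of $X$. Then
\[m^2\geq\frac{4(n-1)^2}{3n+4}.\]
In particular, $m>2^{d/2}$.
\end{thm}

\begin{proof}
Let $k$ be the degree of $X$, and list the eigenvalues with multiplicity as $k,\lambda_1,\dots,\lambda_{n-1}$. From $\tr(A)=0$ and $\tr(A^2)=nk$ we have $\sum_i\lambda_i=-k$ and $\sum_i\lambda_i^2=k(n-k)$. So
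\[\sum_{i=1}^{n-1}\Bigl(\lambda_i+\frac12\Bigr)^2=k(n-1-k)+\frac{n-1}4\leq\frac{(n-1)^2}4+\frac{n-1}4=\frac{n(n-1)}4.\]
By Lemma \ref{lem:parity}, we may apply Lemma \ref{lem:spread} to the $n-1$ numbers $\lambda_i+\frac12$. This gives $(n-1)^2/m^2\leq1+3n/4$, that is,
\[m^2\geq\frac{4(n-1)^2}{3n+4}=n+\frac{n(n-12)+4}{3n+4}.\]
If $n\geq16$, then the right side exceeds $n$. If $n=8$, then it equals $7$, and so $m\geq3>\sqrt8$.
\end{proof}

\begin{cor}\label{cor:cube}
If $d=d_1+2d_2\geq3$, then every strongly cospectral set in a Cayley graph of $\Z_2^{d_1}\times\Z_4^{d_2}$ has at most $2^{\lceil d/2\rceil-1}$ vertices.
\end{cor}

\begin{proof}
By Theorems \ref{thm:main} and \ref{thm:cubemult}, the common size of the classes is less than $2^{d/2}$. It divides $2^d$, so it equals $2^j$ for some integer $j<d/2$.
\end{proof}

\section{Classes of size four}

We finish by showing that Theorem \ref{thm:main} is attained with $s=4$ whenever $32$ divides $n$. Cayley graphs of these orders with four pairwise strongly cospectral vertices were first obtained in \cite[Section 10]{AG}, from two families of cubelike graphs and a Cartesian product. We use different graphs, namely the complement of a disjoint union of copies of the first graph in \cite[Appendix A]{AG}. For general results on strong cospectrality in complements and joins, see Monterde \cite{monterde} and Kirkland and Monterde \cite{KM}.

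Let $K$ be any finite abelian group and let $G:=\Z_2^5\times K$. Choose a basis $a_1,a_2,a_3,a_4,b$ of the subgroup $\Z_2^5$, put $a:=a_1+a_2+a_3+a_4$, and define
\[\D:=\{a,\,b\}\cup\{a_i,\,a_i+b:1\leq i\leq4\},\qquad
\C:=G\setminus(\D\cup\{0\}).\]

\begin{thm}\label{thm:four}
The graph $X(G,\C)$ is connected, its classes have size four, and it has an eigenvalue of multiplicity $|G|/4$.
\end{thm}

\begin{proof}
The trivial character has eigenvalue $|\C|=|G|-11\geq21$. Any other character $\chi$ sums to zero over $G$, so its eigenvalue is
\[\chi(\C)=-1-\chi(\D)=-1-\chi(a)-\chi(b)-(1+\chi(b))\sum_{i=1}^4\chi(a_i).\]
The last sum is $0$ or $\pm4$ if $\chi(a)=1$, and is $\pm2$ if $\chi(a)=-1$. This leaves the following possibilities.
\[\begin{array}{r|r|l}
\chi(a)&\chi(b)&\chi(\C)\\ \hline
1&1&-11,\ -3,\ 5\\
-1&1&-5,\ 3\\
1&-1&-1\\
-1&-1&1
\end{array}\]
In particular the degree is a simple eigenvalue, so the graph is connected.

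No eigenvalue appears in two rows, so characters with the same eigenvalue agree on $H:=\{0,a,b,a+b\}$. Given an eigenspace and an element $h\in H$, there is therefore a sign $\varepsilon$ such that $f(h)=\varepsilon f(0)$ for every $f$ in that eigenspace. Applying this to the rows of its spectral idempotent $E$ gives $Ee_h=\varepsilon Ee_0$. Thus $H$ is a strongly cospectral set.

Finally, exactly a quarter of the characters of $G$ satisfy $\chi(a)=1$ and $\chi(b)=-1$. So $-1$ has multiplicity $|G|/4$, and by Theorem \ref{thm:main} every class has size exactly four.
\end{proof}

Taking $K=\Z_2^{d-5}$ gives a cubelike example in each dimension $d\geq5$, and taking $K$ cyclic gives an example of each order divisible by $32$.

\section{Further work}

Árnadóttir and Godsil ask whether the bound in Corollary \ref{cor:cube} is attained in every dimension, and our arguments do not settle this. By Theorem \ref{thm:main}, a cubelike graph attaining it could have no multiplicity greater than $2^{\lfloor d/2\rfloor+1}$, which is within a constant factor of the lower bound in Theorem \ref{thm:cubemult}.

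The proof of Theorem \ref{thm:main} shows that $s=n/m$ precisely when the columns of $E$, taken one from each class, are linearly independent. Which vertex-transitive graphs have a spectral idempotent with this property?

\end{document}
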